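\documentclass[11pt]{article}
\usepackage[hmargin=1.2in,vmargin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Where Many Colors Meet -- Sharp Bounds for the Interfaces of a Sperner Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative version of Sperner's lemma for interfaces of three or more colors. Divide the regular simplex $\conv(e_1,\dots,e_k)$ into $k$ closed parts, the $i$th of which misses the facet opposite $e_i$. Mirzakhani and Vondr\'ak showed that the Voronoi partition minimizes the area of the set where two parts meet, and asked for the least volume of the set where $j$ parts meet. We show that for every $j\ge2$ and every $k\ge 2j-2$ the answer is
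\[
\frac{\sqrt k}{(k-j)!\;2^{(j-1)/2}} .
\]
The Voronoi partition is never optimal when $3\le j<k$. For all $j\le k$ we also prove a sharp lower bound on the volume of neighborhoods of this set, and an exact lattice version.

The proof uses a linear space of flows, none of which can avoid the interface of $j$ bodies. Their role resembles that of the canonical paths of Isaksson, Kindler and Mossel in showing that an interface of three bodies is large.
\end{abstract}

\section{Introduction}

Sperner's lemma~\cite{Sp} and its continuous form, due to Knaster, Kuratowski and Mazurkiewicz~\cite{KKM}, say that a coloring of a simplex which respects the faces has a point where all colors meet. These results underlie many existence theorems on fixed points and fair division. They do not say how much contact between the colors is unavoidable.

\paragraph{Interfaces.}
Let $\Delta=\conv(e_1,\dots,e_k)\subseteq\R^k$. This is a regular simplex of dimension $k-1$ and volume $\sqrt k/(k-1)!$.

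\begin{definition}[Admissible cover]
An \emph{admissible cover} consists of closed sets $A_1,\dots,A_k$ with union $\Delta$, such that $x_i>0$ for every $x\in A_i$. It is an \emph{admissible partition} if the sets have pairwise disjoint interiors in $\Delta$. Its \emph{$j$-fold interface} $\Sigma_j$ is the set of points that lie in at least $j$ of the sets.
\end{definition}

\begin{theorem}[\cite{Sp,KKM}]
In every admissible cover, $\Sigma_k\neq\emptyset$.
\end{theorem}

\paragraph{Quantitative questions.}
One expects $\Sigma_j$ to have dimension at least $k-j$. The basic example is the \emph{Voronoi partition}, in which $A_i=\{x: x_i=\max_l x_l\}$. Mirzakhani and Vondr\'ak proved that it is optimal for $j=2$.

\begin{theorem}[\cite{MV17}]\label{thm:MV}
In every admissible partition, the $(k-2)$-dimensional lower Minkowski content of $\Sigma_2$ is at least that of the Voronoi partition.
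\end{theorem}

They asked what happens between these two theorems: what is the least possible volume of $\Sigma_j$? They also asked how many cells of a regular subdivision must see at least $j$ colors in a Sperner coloring.

\subsection{Our results}

Our first result is an exact count on the lattice. Let $V_n$ be the set of vectors in $\Z_{\ge0}^k$ with coordinate sum $n$.

\begin{theorem}\label{thm:lattice}
Let $2\le j\le k$ and $n\ge j$. Give every nonzero $y\in\Z_{\ge0}^k$ a color $i$ with $y_i>0$. Then at least
\[
\binom{n+k-j}{k-j}
\]
points $y\in V_n$ begin a sequence $y=y^1,\dots,y^j$ of points with $j$ different colors, each obtained from the previous one by decreasing one coordinate by $1$. Equality holds when every point receives its least allowed color.
\end{theorem}

One may read $y$ as the tally of an election and its color as the winner. The theorem then counts the tallies at which $j-1$ voters, by leaving one at a time, can produce $j$ different winners.

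The same argument shows that $\Sigma_j$ has neighborhoods at least as large as those of a face of dimension $k-j$, at every scale.

\begin{theorem}\label{thm:nbhd}
Let $2\le j\le k$ and let $F$ be a $(k-j)$-dimensional face of $\Delta$. For every admissible cover and every $0<\tau<1$,
\begin{equation}\label{eq:nbhd}
\vol\big((1-\tau)\Sigma_j+\tau\Delta\big)\ \ge\ \vol\big((1-\tau)F+\tau\Delta\big).
\end{equation}
For all $j$, $k$ and $\tau$, the right side is the infimum of the left side.
\end{theorem}

\begin{corollary}\label{cor:cells}
Triangulate $\Delta$ so that each cell lies in a translate of $\delta\Delta$, where $\delta<1$, and give each vertex $x$ a color $i$ with $x_i>0$. Then for $2\le j\le k$, at least $2^{1-k}\delta^{j-k}$ full-dimensional cells see $j$ or more colors.
\end{corollary}

For fixed $k$ and a regular subdivision with mesh of order $1/n$, the least number of such cells is therefore of order $n^{k-j}$. The upper bound comes from using the least allowed color, since then every such cell touches the face $x_1=\dots=x_{j-1}=0$.

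A more careful analysis gives the Euclidean volume. Let $\mu(k,j)$ be the infimum of the Hausdorff measure $\Hd^{k-j}(\Sigma_j)$ over admissible partitions. Let $p(k,j)$ be the largest product of $k-j+1$ positive integers with sum $k$.

\begin{theorem}[main theorem]\label{thm:main}
Let $2\le j\le k-1$. Then
\begin{equation}\label{eq:main}
\frac{\sqrt k}{(k-j)!\,\sqrt{2^{\,j-1}}}\ \le\ \mu(k,j)\ \le\ \frac{\sqrt k}{(k-j)!\,\sqrt{p(k,j)}} .
\end{equation}
If $k\ge 2j-2$, both inequalities are equalities. If $j=k-1$, the second is an equality. All of this remains true for covers in place of partitions, and for lower Minkowski content in place of Hausdorff measure.
\end{theorem}

No regularity of the parts is assumed. The theorem answers the volume question for every $j$ in all dimensions from $2j-3$ on, and in particular for triple and quadruple interfaces in every dimension. We do not determine $\mu(k,j)$ when $k/2+1<j<k-1$.

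The $j$-fold interface of the Voronoi partition has volume $\sqrt k/((k-j)!\sqrt j)$, which exceeds $\mu(k,j)$ whenever $3\le j\le k-1$. It is cheaper to let more than $j$ colors meet along one flat piece. For $k\ge2j-2$ this piece is
\[
\{x\in\Delta:\ x_1=x_2,\ x_3=x_4,\ \dots,\ x_{2j-3}=x_{2j-2}\}.
\]
In the tetrahedron, with $j=3$, it is the segment of length $1$ joining the midpoints of two opposite edges. The Voronoi triple lines have total length $2/\sqrt3$.

\subsection{History and related work}

Mirzakhani and Vondr\'ak~\cite{MV15,MV17} came to these questions through the hardness of hypergraph labeling problems. They treat $j=2$ by shifting each color class toward its forbidden facet and observing that the shifted classes are disjoint. The case $j=2$ of our theorems is essentially theirs. Interfaces of codimension one can also be handled by the paired calibrations of Lawlor and Morgan~\cite{LM}. A hypersurface has only two sides, whereas any number of colors can surround a set of codimension two. This is the new difficulty for $j\ge3$, and we know of no earlier sharp bound in the range $3\le j\le k-1$.

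Theorem~\ref{thm:nbhd} has the form of Gromov's waist inequality~\cite{Gr}, which compares the neighborhoods of a fiber of a map with those of an equator. Karasev~\cite{Ka} derived covering theorems of KKM type from the cohomology of toric varieties. His point of view suggested our use of linear subspaces of projective space.

The last step toward Theorem~\ref{thm:main} is a bound on the projections of the regular simplex, a problem studied by Filliman~\cite{Fi}. There we compare each simplex of a triangulated boundary with the solid angle of its cone. We recall this device from a recent preprint of Ivanov on the corresponding problem for the cross-polytope; see~\cite{Iv} for that problem.

\subsection{Techniques}

\paragraph{Following an interface.}
Isaksson, Kindler and Mossel~\cite{IKM} proved a quantitative Gibbard--Satterthwaite theorem by showing that three outcomes of a voting rule meet often. Their idea is to run canonical paths along the boundary itself. A path of boundary edges stays on the interface of two bodies until it encounters a third. They construct many paths that must leave the interface on which they start, and show that no point serves too many of them.

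We take from them the general plan of using many test objects that cannot avoid the interface. We pass from a color class to the edges where it ends, from these edges to the squares where a two-color interface ends, and so on up to cubes of dimension $j-1$.

\paragraph{Canonical flows.}
The objects that we follow are real functions on $V_n$ obeying $j-1$ linear conservation laws. We call them flows. Suppose that a flow avoids the $j$-fold interface. Then its iterated boundary vanishes at the last step, and we can work backwards to show that the flow is zero. In standard terms this is the \v{C}ech--de Rham staircase argument~\cite{BT}, applied to a Koszul complex. The step that lets us go backwards is a linear version of the shift in~\cite{MV17}.

\paragraph{Dimension instead of congestion.}
A set that meets the support of every nonzero flow has at least as many points as the space of flows has dimensions. This replaces the count of paths through a point. It charges each point once, however many colors meet there, and so gives sharp constants.

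\subsection{Organization of the paper}

Section~\ref{sec:setup} fixes notation. Theorems~\ref{thm:lattice} and~\ref{thm:nbhd} are proved in Sections~\ref{sec:boundaries}--\ref{sec:first}, and Theorem~\ref{thm:main} in Sections~\ref{sec:proj}--\ref{sec:construction}. Section~\ref{sec:open} lists open problems.

\section{Setup and notation}\label{sec:setup}

Throughout, $2\le j\le k$ and
\[
r=j-1,\qquad s=k-j,\qquad\text{so that } r+s=k-1 .
\]
For $z\in\R_{\ge0}^k$ we write $|z|=\sum_i z_i$, and $\|\cdot\|$ is the Euclidean norm. Inequalities between vectors are coordinatewise. For $I\subseteq[k]$ let $e_I=\sum_{i\in I}e_i$. We write $\vol$ for $(k-1)$-dimensional volume and $\vol_r$ for $r$-dimensional volume.

\paragraph{Cubes.}
For $b\in\Z_{\ge0}^k$ and $I\subseteq[k]$, the \emph{cube} $[b,I]$ is $b+\sum_{i\in I}[0,1]e_i$, oriented by the increasing order of $I$. Its \emph{top} is $b+e_I$.

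\begin{definition}
Let $1\le n_0\le n$. A \emph{colored slab} between levels $n_0$ and $n$ is a triangulation of the union of the cubes contained in $\{n_0\le|z|\le n\}$, in which every cube is a subcomplex and every vertex $z$ has a color $i$ with $z_i>0$.

A point $y\in V_l$, where $n_0+r\le l\le n$, is \emph{critical} if some $r$-dimensional cube with top $y$ contains a simplex whose vertices have $j$ different colors.
\end{definition}

The \emph{standard triangulation} divides each cube into the simplices spanned by the monotone lattice paths from its bottom to its top. For this triangulation the critical points are those counted in Theorem~\ref{thm:lattice}.

\paragraph{Chains of colors.}
Let $C_p$ be the space of real $p$-chains of the abstract simplex with vertex set $[k]$, with boundary map $\partial$. It has one basis vector for each $S\subseteq[k]$ of size $p+1$.

In a colored slab, a $p$-dimensional cube determines a chain $c[b,I]\in C_p$. To obtain it, write the cube as a sum of oriented simplices, replace each vertex by its color, and discard the simplices with a repeated color. Subdivision and simplicial maps commute with boundaries, so for $I=\{i_1<\dots<i_p\}$,
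\begin{equation}\label{eq:chain}
\partial c[b,I]=\sum_{h=1}^p(-1)^{h-1}\big(c[b+e_{i_h},I\setminus i_h]-c[b,I\setminus i_h]\big).
\end{equation}

\section{Boundaries}\label{sec:boundaries}

Fix $\lambda_1,\dots,\lambda_k\in\R^r$ such that any $r$ of them are linearly independent, for example $\lambda_i=(1,i,\dots,i^{r-1})$. Let $\Lambda=\bigoplus_p\Lambda^p$ be the exterior algebra of $\R^r$, with $\Lambda^0=\R$ and $\Lambda^{-1}=0$. Write $\lambda_I$ for the wedge product of the $\lambda_i$, $i\in I$, in increasing order.

For $\omega\colon V_l\to\Lambda^p$ define $\dd\omega\colon V_{l-1}\to\Lambda^{p+1}$ by
\[
(\dd\omega)(b)=\sum_{i=1}^k\lambda_i\wedge\omega(b+e_i).
\]
On functions with values in $\Lambda\otimes C_p$ we let $\dd$ act through the first factor and $\partial$ through the second. The two operators commute.

\begin{definition}
A \emph{flow} is a function $P\colon V_l\to\R$ with $\dd P=0$.
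\end{definition}

The requirement that color $a$ avoids the facet $z_a=0$ will appear in the following form.

\begin{definition}
Let $S\subseteq[k]$. A function $\omega\colon V_l\to\Lambda$ is \emph{$S$-proper} if $\lambda_a\wedge\omega(b)=0$ whenever $a\in S$ and $b_a=0$. A function with values in $\Lambda\otimes C_p$ is \emph{proper} if, for each $S$, its coefficient on the basis vector $S$ is $S$-proper.
\end{definition}

An $S$-proper function is $S'$-proper for every $S'\subseteq S$. Hence $\partial$ takes proper functions to proper functions.

Now fix a colored slab and a flow $P$ on $V_l$, where $n_0+r\le l\le n$. For $0\le p\le r$ define the \emph{$p$th boundary} of $P$ by
\[
\omega^p\colon V_{l-p}\to\Lambda^p\otimes C_p,\qquad
\omega^p(b)=\sum_{|I|=p}P(b+e_I)\,\lambda_I\otimes c[b,I].
\]
Thus $\omega^0$ splits $P$ according to color, $\omega^1$ records where $P$ meets an interface of two colors, and so on.

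\begin{lemma}\label{lem:boundary}
Each $\omega^p$ is proper, and $\dd\omega^p=\partial\omega^{p+1}$ for $0\le p<r$. If $P$ vanishes at all critical points, then $\omega^r=0$.
\end{lemma}

\begin{proof}
Suppose that $b_a=0$. If $a\in I$, then $\lambda_a\wedge\lambda_I=0$. If $a\notin I$, the cube $[b,I]$ lies in $\{z_a=0\}$, so $c[b,I]$ does not involve the color $a$. This shows that $\omega^p$ is proper.

For $J=\{i_1<\dots<i_{p+1}\}$ we have $(-1)^{h-1}\lambda_J=\lambda_{i_h}\wedge\lambda_{J\setminus i_h}$. So \eqref{eq:chain} gives
\[
\partial\omega^{p+1}(b)=\sum_{|I|=p}\ \sum_{i=1}^kP(b+e_I+e_i)\,(\lambda_i\wedge\lambda_I)\otimes\big(c[b+e_i,I]-c[b,I]\big),
\]
where the added terms with $i\in I$ are zero. The terms containing $c[b+e_i,I]$ sum to $\dd\omega^p(b)$. For each $I$, the terms containing $c[b,I]$ sum to
\[
-\big((\dd P)(b+e_I)\wedge\lambda_I\big)\otimes c[b,I]=0 .
\]

Finally, if $|I|=r$ and $c[b,I]\ne0$, then $b+e_I$ is critical. This gives the last claim.
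\end{proof}

\section{Canonical Flows}\label{sec:flows}

We show that every nonzero flow passes through a critical point. The next lemma allows us to undo one boundary operation.

\begin{lemma}\label{lem:exact}
Let $1\le|S|\le r$ and $l\ge1$. If $\omega\colon V_l\to\Lambda^p$ is $S$-proper and $\dd\omega=0$, then $\omega=\dd\eta$ for some $S$-proper $\eta\colon V_{l+1}\to\Lambda^{p-1}$. In particular, $\omega=0$ if $p=0$.
\end{lemma}

\begin{proof}
Fix $a\in S$. Since $|S|\le r$, there is a linear functional $\xi$ on $\R^r$ with $\xi(\lambda_a)=1$ and $\xi(\lambda_i)=0$ for $i\in S\setminus a$. Let $\iota\colon\Lambda^p\to\Lambda^{p-1}$ be contraction with $\xi$. It satisfies
\begin{equation}\label{eq:cartan}
\lambda\wedge\iota w+\iota(\lambda\wedge w)=\xi(\lambda)\,w\qquad(\lambda\in\R^r,\ w\in\Lambda).
\end{equation}
Hence the operator $T=\dd\iota+\iota\dd$ is given by
\begin{equation}\label{eq:T}
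(T\eta)(b)=\eta(b+e_a)+\sum_{i\notin S}\xi(\lambda_i)\,\eta(b+e_i),
\end{equation}
and it commutes with $\dd$. Read as a recursion on $b_a$, formula \eqref{eq:T} shows the following.
\begin{itemize}
\item[$(*)$] For every function $g$ on a level $V_m$, $m\ge0$, there is exactly one function $\eta$ on $V_{m+1}$ that vanishes on $\{b_a=0\}$ and satisfies $T\eta=g$.
\end{itemize}
Let $\eta$ be the function given by $(*)$ for $g=\iota\omega$.

We first check that $\eta$ is $S$-proper. The condition for $a$ holds by construction. Let $a'\in S\setminus a$. If $b_{a'}=0$, then \eqref{eq:cartan} gives $\lambda_{a'}\wedge\iota\omega(b)=-\iota(\lambda_{a'}\wedge\omega(b))=0$. The recursion \eqref{eq:T} never changes the coordinate $a'$. So by induction on $b_a$, the function $\lambda_{a'}\wedge\eta$ vanishes on $\{b_{a'}=0\}$.

Now let $\zeta=\omega-\dd\eta$. Then $T\zeta=T\omega-\dd\iota\omega=\iota\dd\omega=0$. If $b_a=0$, then $\eta(b+e_i)=0$ for $i\ne a$, and so $\eta(b+e_a)=\iota\omega(b)$. Therefore
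\[
\dd\eta(b)=\lambda_a\wedge\iota\omega(b)=\omega(b)-\iota(\lambda_a\wedge\omega(b))=\omega(b).
\]
Thus $\zeta$ vanishes on $\{b_a=0\}$, and uniqueness in $(*)$ gives $\zeta=0$.
\end{proof}

\begin{proposition}\label{prop:flow}
In a colored slab between levels $n_0$ and $n$, let $n_0+r\le l\le n$. Then every nonzero flow on $V_l$ is nonzero at some critical point.
\end{proposition}

\begin{proof}
Suppose that the flow $P$ vanishes at all critical points. By downward induction on $p$ we construct proper functions $\eta^p\colon V_{l-p+1}\to\Lambda^{p-1}\otimes C_p$ with
\begin{equation}\label{eq:stair}
\omega^p=\dd\eta^p+\partial\eta^{p+1}\qquad(0\le p\le r).
\end{equation}
By Lemma~\ref{lem:boundary} we have $\omega^r=0$, so we start with $\eta^r=\eta^{r+1}=0$.

Let $p<r$ and assume \eqref{eq:stair} for $p+1$. The function $\omega^p-\partial\eta^{p+1}$ is proper, and
\[
\dd(\omega^p-\partial\eta^{p+1})=\partial(\omega^{p+1}-\dd\eta^{p+1})=\partial\partial\eta^{p+2}=0 .
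\]
Its coefficients are indexed by sets of size $p+1\le r$. Applying Lemma~\ref{lem:exact} to each coefficient gives $\eta^p$.

Since $\Lambda^{-1}=0$, the case $p=0$ reads $\omega^0=\partial\eta^1$. The coefficients of the $0$-chain $\omega^0(y)$ sum to $P(y)$, while those of a boundary sum to zero. Hence $P=0$.
\end{proof}

\section{Critical Points and First Proofs}\label{sec:first}

Let
\[
N(n,t)=\big|\{y\in V_n:\ y_1+\dots+y_r<t\}\big| .
\]

\begin{lemma}\label{lem:count}
Let $t\ge1$ and $n\ge t+r$, and take a colored slab between levels $n-t-r+1$ and $n$. Let $Y$ be the set of $y\in V_n$ such that $y\ge y'$ for some critical point $y'$ with $|y'|>n-t$. Then $|Y|\ge N(n,t)$.
\end{lemma}

\begin{proof}
For $1\le h\le r$ let $(T_hP)(b)=\sum_i\lambda_{i,h}P(b+e_i)$, where $\lambda_{i,h}$ is the $h$th coordinate of $\lambda_i$. These operators commute, and $P$ is a flow exactly when $T_hP=0$ for all $h$. Let $W$ be the space of functions $P\colon V_n\to\R$ that are annihilated by every product of $t$ of the operators.

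Identify $P$ with the linear functional $X^y\mapsto P(y)$ on the homogeneous polynomials of degree $n$ in $X_1,\dots,X_k$. Then $T_h$ is the adjoint of multiplication by $\ell_h=\sum_i\lambda_{i,h}X_i$. So $W$ is the annihilator of the degree $n$ part of the ideal $(\ell_1,\dots,\ell_r)^t$. The $\ell_h$ are linearly independent, so a linear change of variables turns this ideal into $(X_1,\dots,X_r)^t$. Hence $\dim W=N(n,t)$.

Suppose that $|Y|<N(n,t)$. Then some nonzero $P\in W$ vanishes on $Y$. Take a longest product, possibly empty, such that $P'=T_{h_1}\cdots T_{h_m}P\neq0$. Then $m<t$, and $P'$ is a flow on $V_{n-m}$. By Proposition~\ref{prop:flow}, $P'(y')\ne0$ for some critical point $y'$. But $P'(y')$ is a linear combination of values $P(y)$ with $y\ge y'$, and all these $y$ lie in $Y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Apply Lemma~\ref{lem:count} to the standard triangulation with $t=1$. Then $Y$ is the set to be counted, and $N(n,1)=\binom{n+s}{s}$.

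For the equality case, view $y$ as a multiset $a_1\le\dots\le a_n$ of elements of $[k]$, colored by its least element. Deleting $r$ elements one at a time can produce $r+1$ different colors exactly when $a_1<\dots<a_{r+1}$. There are $\binom{n+k-1-r}{n}=\binom{n+s}{s}$ such multisets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nbhd}]
We may take $F=\{x\in\Delta:x_1=\dots=x_r=0\}$. Then
\[
(1-\tau)F+\tau\Delta=\{x\in\Delta:\ x_1+\dots+x_r\le\tau\}.
\]
Give each nonzero lattice point $z$ a color $i$ with $z/|z|\in A_i$. Apply Lemma~\ref{lem:count} to the standard triangulation, with $n$ large and $t=\lfloor\tau n\rfloor$.

Fix $\delta>0$, and let $\Sigma_j^\delta$ be the set of points of $\Delta$ at distance at most $\delta$ from $\Sigma_j$. If $y'$ is critical and $|y'|>n-t\ge(1-\tau)n$, then $x=y'/|y'|$ is within $O(1/n)$ of $j$ different sets $A_i$. By compactness, $x\in\Sigma_j^\delta$ once $n$ is large. If $y\in V_n$ and $y\ge y'$, then $y/n-(1-\tau)x$ is nonnegative with sum $\tau$. Therefore
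\[
Y/n\subseteq(1-\tau)\Sigma_j^\delta+\tau\Delta .
\]
The set on the right is closed, and the uniform measure on $V_n/n$ converges weakly to the uniform measure on $\Delta$. So
\[
\frac{\vol((1-\tau)\Sigma_j^\delta+\tau\Delta)}{\vol\Delta}\ \ge\ \lim_{n\to\infty}\frac{N(n,t)}{|V_n|}=\frac{\vol((1-\tau)F+\tau\Delta)}{\vol\Delta}.
\]
Letting $\delta\to0$ gives \eqref{eq:nbhd}.

For sharpness take $0<\eps<1$ and $A_i=\{x:\eps^ix_i=\max_l\eps^lx_l\}$. A point of $\Sigma_j$ lies in some $A_i$ with $i>r$, so it has $x_1,\dots,x_r\le\eps$. As $\eps\to0$, the left side of \eqref{eq:nbhd} therefore tends to the right side.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cells}]
Let $\varphi_i$ be the function that is linear on cells, equals $1$ at the vertices of color $i$, and equals $0$ at the other vertices. The sets $A_i=\{\varphi_i\ge1/k\}$ form an admissible cover, and $\Sigma_j$ is covered by the cells that see at least $j$ colors.

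Take $\tau=\delta$ in \eqref{eq:nbhd}. Each such cell contributes at most $(2\delta)^{k-1}\vol\Delta$ to the left side. The right side is $\vol\Delta$ times the probability that at least $r$ of $k-1$ independent uniform points of $[0,1]$ fall in $[0,\delta]$. This probability is at least $\delta^r$, and the claim follows.
\end{proof}

\section{Projections of the Simplex}\label{sec:proj}

To pass from neighborhoods to volume, we need to know how thick $\Delta$ can be in the $r$ directions normal to the interface. Let $H=\{x\in\R^k:\sum_i x_i=0\}$, let $\Pi_L$ denote orthogonal projection onto $L$, and put
\[
M=\max\{\vol_r(\Pi_L\Delta):\ L\subseteq H\text{ a subspace of dimension }r\}.
\]

\begin{proposition}\label{prop:proj}
We have $r!\,M\le2^{r/2}$. If $r=k-2$, then $r!\,M\le\sqrt{\lfloor k^2/4\rfloor}$.
\end{proposition}

\begin{proof}
Fix $L$ and let $w_i=\Pi_Le_i$. These vectors span $L$ and sum to zero, so the origin is interior to $\Pi_L\Delta=\conv(w_1,\dots,w_k)$. Triangulate the boundary of this polytope without new vertices. This gives a family $\mathcal F$ of $r$-subsets of $[k]$ such that the cones spanned by $w_I=(w_i)_{i\in I}$, $I\in\mathcal F$, have disjoint interiors, and
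\[
r!\,\vol_r(\Pi_L\Delta)=\sum_{I\in\mathcal F}|\det w_I| .
\]

Let $B_+=\{z\in\R^k_{\ge0}:\|z\|\le1\}$, and let $\kappa_r$ be the volume of the unit ball of $\R^r$. The vectors of $B_+$ supported on $I$ project onto a subset of the cone of $w_I$ of volume $2^{-r}\kappa_r|\det w_I|$. On the other hand, $\|z-z'\|^2\le\|z\|^2+\|z'\|^2\le2$ for $z,z'\in B_+$. So $\Pi_LB_+$ has diameter at most $\sqrt2$. A ball has the largest volume among sets of given diameter, and hence
\[
2^{-r}\kappa_r\sum_{I\in\mathcal F}|\det w_I|\ \le\ \vol_r(\Pi_LB_+)\ \le\ 2^{-r/2}\kappa_r .
\]
This proves the first bound.

The second is a classical computation. Let $\nu\in H$ be a unit normal to $L$. The facets of $\Delta$ have volume $\sqrt{k-1}/(k-2)!$, and the unit normal of the $i$th facet has inner product $\pm\nu_i\sqrt{k/(k-1)}$ with $\nu$. The projections of the facets cover $\Pi_L\Delta$ twice, so
\[
(k-2)!\,\vol_r(\Pi_L\Delta)=\sqrt k\,\sigma,\qquad\text{where }\sigma=\tfrac12\sum_i|\nu_i| .
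\]
If $\nu$ has $g$ positive coordinates, Cauchy--Schwarz gives $1\ge\sigma^2/g+\sigma^2/(k-g)$. Thus $k\sigma^2\le g(k-g)\le\lfloor k^2/4\rfloor$.
\end{proof}

\section{Refined Neighborhoods}\label{sec:refined}

In this section $s\ge1$, and $\Sigma=\Sigma_j$ is the interface of an admissible cover with $\Hd^s(\Sigma)<\infty$. For smooth $\Sigma$ it would suffice to let $\tau\to0$ in Theorem~\ref{thm:nbhd}. In general a piece of small measure can have large neighborhoods. We therefore use thinner neighborhoods, built from $r$-dimensional pieces.

We need two standard facts~\cite[Theorems 15.6, 15.21 and 18.1]{Ma}. First, $\Sigma$ is a disjoint union $R\cup U$ of Borel sets, where $R$ is covered up to an $\Hd^s$-null set by countably many $s$-dimensional $C^1$ manifolds, and $U$ is purely unrectifiable. Second, by the Besicovitch--Federer theorem, the orthogonal projection of $U$ onto almost every $s$-dimensional subspace of $H$ has $s$-dimensional measure zero.

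\subsection{Refined neighborhoods are large}

Let $o$ be the center of $\Delta$. For a small $\eps>0$ and a rotation $\rho$ of $H$, put
\[
v_i=(1-\eps)\rho(e_i-o),\qquad D=\conv(v_1,\dots,v_k).
\]
We choose $\rho$ close to the identity so that:
\begin{enumerate}
\item[(a)] $o+D$ lies in the relative interior of $\Delta$, and its facet opposite $o+v_i$ is disjoint from $A_i$ for every $i$;
\item[(b)] for every $r$-set $I$, the orthogonal projection of $U$ along $\operatorname{span}(v_i:i\in I)$ has $s$-dimensional measure zero.
\end{enumerate}
Since the $A_i$ are closed, (a) holds for all small $\eps$ and all $\rho$ sufficiently close to the identity. Property (b) holds for almost every $\rho$.

For $t\ge1$ let $G_t$ be the union of the $r$-dimensional parallelepipeds
\[
\sum_{i=1}^ku_iv_i+\sum_{i\in I}[0,1]v_i\qquad(u\in\Z^k_{\ge0},\ |u|<t,\ |I|=r).
\]
As $0\in D$, we have $G_t\subseteq(t+r)D$.

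\begin{lemma}\label{lem:large}
For every $t\ge1$,
\[
\liminf_{n\to\infty}\ n^r\vol(\Sigma+G_t/n)\ \ge\ \binom{k-1}{r}t^r\vol D .
\]
\end{lemma}

\begin{proof}
The lattice $\Gamma\subseteq H$ generated by the vectors $(v_i-v_k)/n$ has covolume $(k-1)!\,n^{1-k}\vol D$. Let $\theta$ be uniform in the fundamental parallelepiped spanned by these vectors, and define
\[
\pi(z)=o+\theta+\frac1n\sum_iz_iv_i .
\]
Let $n$ be large, and consider $z\ge0$ with $n-t-r<|z|\le n$. By (a), $\pi(z)\in\Delta$, and $\pi(z)\notin A_i$ if $z_i=0$. So we obtain a colored slab from any triangulation of the cubes, by giving each vertex $z$ a color $i$ with $\pi(z)\in A_i$.

If the image of a cube under $\pi$ misses $\Sigma$, then by compactness no sufficiently small subset of this image meets $j$ of the sets $A_i$. There are finitely many cubes. So for a fine enough triangulation, every critical point is the top of an $r$-dimensional cube whose image meets $\Sigma$. It follows that the set $Y$ of Lemma~\ref{lem:count} satisfies $\pi(Y)\subseteq\Sigma+G_t/n$.

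The map $\pi$ sends $V_n$ injectively into a uniformly random translate of $\Gamma$. The expected number of points of this translate in $\Sigma+G_t/n$ is the volume of that set divided by the covolume. Hence
\[
\vol(\Sigma+G_t/n)\ \ge\ N(n,t)\,(k-1)!\,n^{1-k}\vol D .
\]
The lemma follows, because
\[
N(n,t)\ \ge\ \binom{t+r-1}{r}\binom{n-t+s}{s}\ \ge\ \frac{t^r(n-t)^s}{r!\,s!}.\qedhere
\]
\end{proof}

\subsection{From neighborhoods to volume}

\begin{lemma}\label{lem:small}
For every $t\ge1$,
\[
\limsup_{n\to\infty}\ n^r\vol(\Sigma+G_t/n)\ \le\ (t+r)^rM\,\Hd^s(R).
\]
\end{lemma}

\begin{proof}
Fix $0<\gamma<1$. A $C^1$ manifold is locally the graph of a $\gamma$-Lipschitz function over an open subset of a tangent plane. By inner regularity we can therefore write
\[
R=K_1\cup\dots\cup K_m\cup E,\qquad \Hd^s(E)\le\gamma,
\]
where the $K_l$ are disjoint compact sets, each contained in one such graph. We bound the contributions of $U$, $E$ and the $K_l$ separately.

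By (b) and Fubini's theorem, $\vol(U+G_t/n)=0$.

Next, consider a set of diameter $\delta\le1/n$. Its sum with one parallelepiped of $G_t/n$ lies in a box with $r$ sides of length $O(1/n)$ and $s$ sides of length $\delta$. Covering $E$ by such sets gives
\[
\vol(E+G_t/n)\le C_t\,\gamma\,n^{-r},
\]
where $C_t$ depends only on $k$ and $t$.

Finally, let $K_l$ lie in the graph of $g$. Use orthogonal coordinates $(u,w)\in L^\perp\times L$ on the hyperplane of $\Delta$, where $\dim L=r$ and the graph is $w=g(u)$. Put $h=(t+r)/n$, so that $G_t/n\subseteq hD$. The vectors of $D$ have norm at most $1$. So for large $n$, if $(u,w)\in K_l+hD$, then $u$ is within $h$ of the projection $K_l'$ of $K_l$ to $L^\perp$, and
\[
w-g(u)\in h\,(\Pi_LD+\gamma B),
\]
where $B$ is the unit ball of $L$. Since $K'_l$ is compact, the measure of its $h$-neighborhood tends to $\Hd^s(K_l')\le\Hd^s(K_l)$. Also $\vol_r(\Pi_LD+\gamma B)\le M+C\gamma$, with $C$ depending only on $k$. By Fubini's theorem,
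\[
\limsup_{n\to\infty}\ n^r\vol(K_l+G_t/n)\le(t+r)^r(M+C\gamma)\,\Hd^s(K_l).
\]
Add these bounds and let $\gamma\to0$.
\end{proof}

\begin{corollary}\label{cor:lower}
For every admissible cover, both $\Hd^s(\Sigma_j)$ and the $s$-dimensional lower Minkowski content of $\Sigma_j$ are at least $\sqrt k/(s!\,r!\,M)$.
\end{corollary}

\begin{proof}
A set of finite lower Minkowski content has finite Hausdorff measure~\cite[Section 5.5]{Ma}, so we may assume that $\Hd^s(\Sigma_j)<\infty$. Combine Lemmas~\ref{lem:large} and~\ref{lem:small}, let $t\to\infty$, and then let $\eps\to0$. This gives
\[
\Hd^s(R)\ \ge\ \binom{k-1}{r}\frac{\vol\Delta}{M}=\frac{\sqrt k}{s!\,r!\,M},
\]
which proves the first claim.

For a closed set that is a Lipschitz image of a bounded subset of $\R^s$, Minkowski content equals $\Hd^s$~\cite[Theorem 3.2.39]{Fe}. This applies to the subset $K_1\cup\dots\cup K_m$ of $\Sigma_j$ from the previous proof. So the lower Minkowski content of $\Sigma_j$ is at least $\Hd^s(R)-\gamma$ for every $\gamma>0$.
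\end{proof}

\section{Construction of Partitions}\label{sec:construction}

Let $s\ge1$ and divide $[k]$ into $s+1$ nonempty groups, of sizes $g_0,\dots,g_s$. Let $Z$ be the set of points of $\Delta$ whose coordinates are constant on each group. The vertices of this simplex are orthogonal vectors of lengths $g_l^{-1/2}$, so
\begin{equation}\label{eq:Z}
\Hd^s(Z)=\frac{\sqrt k}{s!\,\sqrt{g_0\cdots g_s}} .
\end{equation}
We color a point by the coordinate that most exceeds the average of its group. A small correction near the boundary makes this coloring admissible.

\begin{proposition}\label{prop:upper}
For $0<\eps<1$ there is an admissible partition with $\Hd^s(\Sigma_j)\le\Hd^s(Z)+O(\eps)$, where the implied constant depends only on $k$. For this partition the Minkowski content of $\Sigma_j$ equals $\Hd^s(\Sigma_j)$.
\end{proposition}

\begin{proof}
For $x\in\Delta$ and a group $G$, let $a_G$ be the average of the coordinates of $x$ in $G$. Let $G(i)$ be the group containing $i$, and put
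\[
u_i=x_i-a_{G(i)},\qquad \beta=\max\big(0,\ \eps-\min_Ga_G\big),\qquad f_i=u_i+\beta x_i=(1+\beta)u_i+\beta a_{G(i)} .
\]
Define $A_i=\{x:f_i=\max_lf_l\}$. These sets are closed and cover $\Delta$.

We have $\sum_if_i=\beta$, and $f_i=-a_{G(i)}$ when $x_i=0$. If $\beta>0$, the maximum is positive. If $\beta=0$, the maximum is nonnegative and $a_{G(i)}\ge\eps$. In both cases $x_i=0$ implies $x\notin A_i$, so the cover is admissible.

Next let $i\ne l$. If one of them lies in a group of size at least two, then for fixed averages $f_i-f_l$ is a nonconstant affine function of $u$. If both groups are singletons, then a point of $A_i\cap A_l$ either has $x_i=x_l$, or has $\beta=0$ and maximum zero, and so lies in $Z$. In both cases $A_i\cap A_l$ has empty interior. Thus the cover is a partition.

Now fix $J\subseteq[k]$ with $|J|=j$, and let $x\in\bigcap_{i\in J}A_i$. Only $s$ indices lie outside $J$, so the number $m$ of groups contained in $J$ is at least one. On such a group $G$ the $u_i$ are equal, hence zero, and $\max_lf_l=\beta a_G\le\eps$. If $\beta=0$, this forces $u_i\le0$ for all $i$, so $x\in Z$.

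Suppose that $\beta>0$. Then the $m$ groups inside $J$ have a common average $\alpha$, and
\[
u_i=\frac{\beta\,(\alpha-a_{G(i)})}{1+\beta}\qquad(i\in J).
\]
Also $u_i\le\eps$ for all $i$, and hence $|u_i|\le k\eps$. The averages range over a bounded part of an affine space of dimension $s+1-m$. In each of the other $s+1-m$ groups, one $u_i$ with $i\notin J$ is determined by the condition that the $u_i$ of the group sum to zero. This leaves $m-1$ of the $u_i$ free.

So $x$ is a Lipschitz function of $s$ bounded parameters, with a Lipschitz constant independent of $\eps$. If $m\ge2$, one parameter lies in $[-k\eps,k\eps]$. If $m=1$, one of the averages lies in $[0,\eps]$. In either case the parameters range over a set of measure $O(\eps)$. Summing over $J$ gives $\Hd^s(\Sigma_j\setminus Z)=O(\eps)$.

We have also shown that the closed set $\Sigma_j$ is a Lipschitz image of a bounded subset of $\R^s$. The last claim follows from~\cite[Theorem 3.2.39]{Fe}.
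\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in \eqref{eq:main} follows from Corollary~\ref{cor:lower} and Proposition~\ref{prop:proj}. The upper bound follows from Proposition~\ref{prop:upper} and \eqref{eq:Z}, with group sizes of product $p(k,j)$. The lower bound holds for all covers, the upper bound uses partitions, and both hold for either notion of volume.

If $k\ge2j-2=2r$, take $r$ groups of size two and $k-2r$ singletons. These are $s+1$ groups with product $2^r$, so the two bounds coincide.

If $j=k-1$, then $p(k,j)=\lfloor k^2/4\rfloor$. The second bound of Proposition~\ref{prop:proj}, together with Corollary~\ref{cor:lower}, gives the matching lower bound.
\end{proof}

We finish by computing the Voronoi value quoted in the introduction. For $|J|=j$, let $Z_J$ be the simplex $Z$ for the groups $J$ and $\{i\}$, $i\notin J$. The Voronoi cells indexed by $J$ meet in the part of $Z_J$ where the coordinates in $J$ are the largest.

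Up to scaling, a uniform point of $Z_J$ has independent standard exponential coordinates outside $J$. Its common coordinate on $J$ is independent of these, and is distributed as the minimum of $j$ standard exponentials. So the part in question is a fraction $1/\binom kj$ of $Z_J$. Different sets $J$ give parts that overlap in null sets. By \eqref{eq:Z} the total volume is $\sqrt k/(s!\sqrt j)$.

For $3\le j\le k-1$, groups of sizes $j-1,2,1,\dots,1$ have product $2j-2>j$. So the Voronoi partition is not optimal.

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Is the upper bound in \eqref{eq:main} exact when $k/2+1<j<k-1$? The first undecided case is $k=7$, $j=5$. By Corollary~\ref{cor:lower}, it would suffice to prove that $r!\,M\le\sqrt{p(k,j)}$, a statement about projections of the simplex alone.
\item Corollary~\ref{cor:cells} gives the right order for the number of cells with $j$ colors in a regular subdivision. What is the best constant?
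\item Theorem~\ref{thm:nbhd} is affine invariant, so it holds in every simplex. Is there a version for other polytopes, with the polynomial ring in Lemma~\ref{lem:count} replaced by the coordinate ring of a toric variety?
\end{itemize}

\end{document}
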